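# Coarse factorizations through trees, and applications to (co)homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalom, Sauer and Li proved that, under natural hypotheses, the (co)homological dimension of a group is a coarse invariant. We show that the corresponding statement for homomorphisms fails as badly as possible. Every countable group is the image of a torsion-free group under a homomorphism which has acyclic kernel and nevertheless factors coarsely through a free group. We also construct homomorphisms between groups of type $F$ which factor in this way and are onto in integral homology in any prescribed range. As an application, every oriented or spin bordism class of dimension at least four of a finite connected complex is represented by a manifold with torsion-free fundamental group whose universal cover has macroscopic dimension at most two.

## 1. Introduction

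Dimension is one of the places where the algebra of a group and its large scale geometry agree best. If $G$ embeds coarsely into $H$, then $\operatorname{cd}_R G\le \operatorname{cd}_R H$, provided that the left hand side is finite, or that $G$ is amenable and $\mathbb Q\subseteq R$. This is due to Shalom [Sh] and Sauer [Sa]. Li [Li1] gave new proofs using continuous orbit couples, and showed that coarse maps act functorially on (co)homology with coefficients in suitable modules of functions. It is natural to expect that the dimension theorem is functorial too. A homomorphism which factors through a group of dimension $d$ is zero in (co)homology above degree $d$. Is this still true if the factorization is only coarse?

We show that it is not, even for $d=1$, and that the failure is universal. All groups are countable and discrete. A group is of type $F$ if it has a finite classifying space.

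**Definition 1.1.** A map $\alpha\colon\Gamma\to\Lambda$ between groups is *bornologous* if the set $\{\alpha(\gamma x)\alpha(x)^{-1}:x\in\Gamma\}$ is finite for every $\gamma\in\Gamma$. A homomorphism $\varphi\colon\Gamma\to G$ *factors coarsely through* $\Lambda$ if $\varphi=\pi\circ\alpha$ for a bornologous map $\alpha\colon\Gamma\to\Lambda$ and a homomorphism $\pi\colon\Lambda\to G$.

For finitely generated groups, bornologous means Lipschitz for right-invariant word metrics. If $\Lambda$ is free, $\varphi$ is then a composite of two Lipschitz maps through a tree.

Our first result is a coarse counterpart of the Kan–Thurston theorem.

**Theorem A** (Theorem 3.6). *For every group $Q$ there are a torsion-free group $\Gamma$ and an epimorphism $\varphi\colon\Gamma\to Q$ which has acyclic kernel and factors coarsely through a free group. In particular, $\varphi$ induces isomorphisms in homology and cohomology with coefficients in every $\mathbb ZQ$-module.*

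One consequence is that any two principal torus bundles of the same rank over a countable connected complex have the homology of coarsely equivalent groups (Corollary 3.7).

The second result shows that finiteness conditions do not restore the dimension theorem. Let $F$ be a finitely generated free group which maps onto Thompson's group $V$.

**Theorem B** (Theorem 4.3). *Let $Q$ be of type $F$, let $n\geq1$, and set $G=Q\times F^{2n}$. There are a group $\Gamma$ of type $F$ and an epimorphism $\varphi\colon\Gamma\to G$ which factors coarsely through a finitely generated free group, such that $H_i(\Gamma,\mathbb Z)\to H_i(G,\mathbb Z)$ is onto for all $i\le n$. The map $\alpha$ can be chosen so that $\alpha(\gamma x)\alpha(x)^{-1}$ depends only on $\gamma$ and $\varphi(x)$.*

The proof works for every connective homology theory, and this has a geometric application. Following Gromov [Gr], a metric space has *macroscopic dimension at most $d$* if it admits a continuous map to a $d$-dimensional polyhedron whose fibres have uniformly bounded diameter.

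**Corollary C** (Corollary 4.5). *Every closed connected oriented smooth manifold of dimension at least $4$ receives a map of degree one from a closed manifold whose fundamental group is of type $F$ and whose universal cover has macroscopic dimension at most $2$.*

Dranishnikov [Dr] found rationally essential $n$-manifolds whose universal covers have macroscopic dimension less than $n$; see also Brunnbauer and Hanke [BH]. In Corollary C the bound is independent of $n$.

These results do not decide the following question, which we were unable to settle.

**Question** (Li [Li1]). Are $\operatorname{hd}_R$ and $\operatorname{cd}_R$ coarse invariants of countable groups without $R$-torsion?

Theorem A shows that its analogue for homomorphisms has a negative answer over every non-zero ring. Indeed, for $Q=\mathbb Z\wr\mathbb Z$ it gives a homomorphism of torsion-free groups which is non-zero in homology in every degree and is coarsely one-dimensional.

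As in [Sh, Sa, Li1], our method is to replace coarse maps by continuous cocycles. Once a Cantor space $Y$ is fixed, there is a universal group carrying a cocycle of the required kind. Its homology is governed by the configuration spaces of $Y$, and we choose actions for which these contribute nothing.

Several ingredients have precedents. Non-amenability was used to kill homology classes by Block and Weinberger [BW], and in [BH, Dr]. Theorem B is analogous to the dimension-raising actions of Dranishnikov and West [DW], with paradoxical actions in place of $p$-groups. The acyclicity needed for Theorem A is an elementary variant of the acyclicity of $V$ [SW] and of related topological full groups [Li2], although we do not use those results.

Section 2 contains the dynamical description and the positive results. Theorem A is proved in §3, and Theorem B and Corollary C in §4.

## 2. Dynamical characterization of coarse factorizations

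### 2.1. Preliminaries

For a totally disconnected locally compact Hausdorff space $Y$ and a set $S$, let $C(Y,S)$ be the set of locally constant maps $Y\to S$. We write $C_c(Y,\mathbb Z)$ for the integer-valued ones with compact support. If a group acts on $Y$ and $S$, it acts on $C(Y,S)$ by $(g.f)(y)=g.f(g^{-1}.y)$.

A *continuous cocycle* for an action $\Gamma\curvearrowright Y$ is a continuous map $c\colon\Gamma\times Y\to\Lambda$ with
$$c(\gamma\gamma',y)=c(\gamma,\gamma'.y)\,c(\gamma',y).$$

We use the Kan–Thurston theorem in the following form [KT, BDH, Ma]. For every countable connected CW complex $Z$ there are a group $Q$ and a map $BQ\to Z$ which is onto on fundamental groups and an isomorphism in integral homology. If $Z$ is finite, $Q$ can be taken of type $F$.

### 2.2. Coarse factorizations and continuous cocycles

**Proposition 2.1.** *Let $\varphi\colon\Gamma\to G$ and $\pi\colon\Lambda\to G$ be homomorphisms. The following are equivalent.*

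1. *There is a bornologous map $\alpha\colon\Gamma\to\Lambda$ with $\pi\circ\alpha=\varphi$.*
2. *There are a non-empty compact totally disconnected $\Gamma$-space $Y$ and a continuous cocycle $c\colon\Gamma\times Y\to\Lambda$ with $\pi(c(\gamma,y))=\varphi(\gamma)$ for all $\gamma$ and $y$.*

*Proof.* Given $c$, fix $y_0\in Y$ and set $\alpha(x)=c(x,y_0)$. Then
$$\alpha(\gamma x)\alpha(x)^{-1}=c(\gamma,x.y_0).\tag{1}$$
For fixed $\gamma$, this takes finitely many values by compactness.

Given $\alpha$, set $D_\gamma=\{\alpha(\gamma x)\alpha(x)^{-1}:x\in\Gamma\}$. This is a finite subset of $\pi^{-1}(\varphi(\gamma))$. Let $Y$ be the set of maps $y\colon\Gamma\to\Lambda$ with $y(e)=e$ and $y(\gamma x)y(x)^{-1}\in D_\gamma$ for all $\gamma,x$. It is closed in $\prod_\gamma D_\gamma$ and contains $\alpha(\cdot)\alpha(e)^{-1}$. The formulas $(\gamma.y)(x)=y(x\gamma)y(\gamma)^{-1}$ and $c(\gamma,y)=y(\gamma)$ define the action and the cocycle. ∎

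The following construction is the source of all our examples. Let $G$ act on a Cantor space $Y$, and let $\rho\colon G\to Q$ be a homomorphism. Let $\pi\colon\mathbb F\to Q$ be an epimorphism from a free group, with kernel $R$. Define
$$\Gamma(\rho)=\{(f,g)\in C(Y,\mathbb F)\rtimes G:\ \pi(f(y))=\rho(g)\text{ for all }y\in Y\},$$
where $G$ acts on $C(Y,\mathbb F)$ through $Y$ only. This is a countable group, and there is an exact sequence
$$1\to C(Y,R)\to\Gamma(\rho)\to G\to1.$$

**Lemma 2.2.** *The homomorphism $\Gamma(\rho)\to Q$, $(f,g)\mapsto\rho(g)$, factors coarsely through $\mathbb F$. One can choose $\alpha$ so that $\alpha(\gamma x)\alpha(x)^{-1}$ depends only on $\gamma$ and the image of $x$ in $G$.*

*Proof.* Let $\Gamma(\rho)$ act on $Y$ through $G$, and set $c((f,g),y)=f(g.y)$. Then
$$c((f,g)(f',g'),y)=f(gg'.y)\,f'(g'.y),$$
which is the cocycle identity. Apply Proposition 2.1 and (1). ∎

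### 2.3. What remains of the dimension theorem

The next proposition explains which actions we have to look for. Part (ii) is the averaging argument of Shalom and Sauer.

**Proposition 2.3.** *Let $Y$ and $c$ be as in Proposition 2.1, with $\operatorname{cd}\Lambda\le d$. Let $M$ be a $\mathbb ZG$-module.*

*(i) For $j>d$, the composite $H^j(G,M)\to H^j(\Gamma,M)\to H^j(\Gamma,C(Y,M))$ is zero.*

*(ii) Suppose that $Y$ has an invariant probability measure, for instance that $\Gamma$ is amenable. If $M$ is an $\mathbb RG$-module, then $\varphi^*$ vanishes on $H^j(G,M)$ for $j>d$.*

*(iii) Suppose that the action on $Y$ factors through a group $A$ with $\operatorname{cd}A\le a$. Then $\varphi^*$ vanishes on $H^j(G,M)$ for $j\geq(d+1)(a+1)$.*

*Proof.* (i) Write $P_*(\cdot)$ for the homogeneous standard resolution. Since $\operatorname{cd}\Lambda\le d$, there is an augmentation-preserving $\pi$-equivariant chain map $r\colon P_*(\Lambda)\to P_*(G)$ which vanishes above degree $d$.

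Set $\alpha_y(x)=c(x^{-1},y)^{-1}$. The cocycle identity gives $\alpha_{\gamma.y}(\gamma x)=c(\gamma,y)\alpha_y(x)$. Hence
$$\Theta\colon P_*(\Gamma)\to C(Y,P_*(G)),\qquad \Theta(\sigma)(y)=r((\alpha_y)_*\sigma),$$
is a $\Gamma$-equivariant chain map lifting the inclusion $\mathbb Z\to C(Y,\mathbb Z)$. Its target is a resolution of $C(Y,\mathbb Z)$. So $\Theta$ is equivariantly homotopic to the map sending $\sigma$ to the constant function $\varphi_*\sigma$. As $\Theta$ vanishes above degree $d$, (i) follows.

(ii) Integration is an equivariant left inverse of $M\to C(Y,M)$.

(iii) Let $I$ be the augmentation ideal of $\mathbb ZG$, and let $b\in H^1(G,I)$ be the class of $0\to I\to\mathbb ZG\to\mathbb Z\to0$. Every class in $H^j(G,M)$ is the image of $b^j$ under a coefficient homomorphism [DR]. So it suffices to prove that $\varphi^*b^{(d+1)(a+1)}=0$.

The $\mathbb Z$-split sequence $0\to\mathbb Z\to C(Y,\mathbb Z)\to\bar C\to0$ defines a class $\varepsilon\in H^1(\Gamma,\operatorname{Hom}(\bar C,\mathbb Z))$. By (i), $\varphi^*b^{d+1}$ lies in the image of the connecting homomorphism of this sequence tensored with $I^{\otimes(d+1)}$. It is therefore the image of a cup product $\varepsilon\cup u$ under a coefficient homomorphism. Since $\varepsilon$ is pulled back from $A$, we have $\varepsilon^{a+1}=0$. The claim follows by graded commutativity. ∎

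Thus we need actions without invariant measures, of groups of large dimension.

## 3. Applications to (co)homology I

### 3.1. Acyclic actions

For a Cantor space $Y$ and $k\ge1$, let $\operatorname{Conf}_k(Y)\subseteq Y^k$ be the space of tuples with distinct entries. Set
$$\mathcal C_k(Y)=C_c(\operatorname{Conf}_k(Y),\mathbb Z).$$
Embed $Y$ in $\mathbb R$. The increasing tuples form a clopen fundamental domain $\Delta$ for the symmetric group $S_k$. So $\mathcal C_k(Y)\cong\mathbb ZS_k\otimes C_c(\Delta,\mathbb Z)$ is a flat $\mathbb ZS_k$-module. For a $\mathbb ZS_k$-module $L$, define
$$T_k(L)=\mathcal C_k(Y)\otimes_{S_k}L\cong(\mathcal C_k(Y)\otimes L)^{S_k},$$
where the isomorphism is the norm map. The functor $T_k$ is exact. If $G$ acts on $Y$ and $L$ is a $\mathbb Z[G\times S_k]$-module, then $G$ acts diagonally on $T_k(L)$.

**Definition 3.1.** Let $m\in\mathbb N\cup\{\infty\}$. An action $G\curvearrowright Y$ is *$m$-acyclic* if $H_j(G,\mathcal C_k(Y))=0$ for all $k\ge1$ and all $j<m$.

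**Lemma 3.2.** *Let $G\curvearrowright Y$ be $m$-acyclic.*

*(i) If $G$ acts trivially on the $\mathbb ZS_k$-module $L$, then $H_j(G,T_k(L))=0$ for $j<m$.*

*(ii) For every group $Q$, the action of $Q\times G$ on $Y$ through $G$ is $m$-acyclic.*

*Proof.* (i) Let $P_*$ be a free resolution of $\mathbb Z$ over $\mathbb ZG$. Then $P_*\otimes_G\mathcal C_k(Y)$ is a non-negative complex of flat $\mathbb ZS_k$-modules which is exact below degree $m$. It remains exact in that range after tensoring with $L$ over $S_k$.

(ii) Apply the Lyndon–Hochschild–Serre spectral sequence to the normal subgroup $G$. ∎

Let $X=\{0,1\}^{\mathbb N}$. A *cylinder* is the set of sequences with a given finite prefix. Thompson's group $V$ consists of the homeomorphisms which carry one finite partition of $X$ into cylinders to another by replacing prefixes. It is finitely generated and simple, hence perfect [CFP].

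**Proposition 3.3.** *Let $A_0$ act on $X$ through an epimorphism onto $V$. Then $A_0^m\curvearrowright X^m$ is $m$-acyclic, and $\bigoplus_{\mathbb N}A_0\curvearrowright X^{\mathbb N}$ is $\infty$-acyclic.*

*Proof.* Suppose first that $m=1$. The group $\mathcal C_k(X)$ is generated by the indicator functions of boxes $U_1\times\dots\times U_k$, where the $U_i$ are disjoint cylinders which do not cover $X$. The group $V$ is transitive on these boxes, because any two non-empty clopen sets can be cut into the same number of cylinders. So all these boxes have the same class $u$ in $H_0(A_0,\mathcal C_k(X))$. Cutting $U_1$ in half gives $u=2u$. Hence $H_0(A_0,\mathcal C_k(X))=0$.

Now let $Y=X^m$. For a point of $\operatorname{Conf}_k(Y)$, let $l_i\ge1$ be the number of distinct $i$-th coordinates among its $k$ entries. The sets $O_t=\{l_1+\dots+l_m\ge t\}$ are open and invariant. They give a finite filtration of $\mathcal C_k(Y)$ with quotients $C_c(O_t\setminus O_{t+1},\mathbb Z)$.

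Decompose $O_t\setminus O_{t+1}$ according to which coordinates coincide. The pieces are clopen in it, and each is equivariantly homeomorphic to $\prod_i\operatorname{Conf}_{l_i}(X)$. Thus each quotient of the filtration is a finite direct sum of modules
$$\mathcal C_{l_1}(X)\otimes\dots\otimes\mathcal C_{l_m}(X).$$
The homology of $A_0^m$ with these coefficients is computed by a tensor product of $m$ torsion-free non-negative complexes, each with $H_0=0$. By the Künneth theorem it vanishes below degree $m$.

Finally, $\mathcal C_k(X^{\mathbb N})$ is the increasing union of the $\mathcal C_k(X^m)$, and $\bigoplus_{\mathbb N}A_0$ is the increasing union of the $A_0^m$. Homology commutes with this direct limit. ∎

### 3.2. Homology of Cantor powers

For a simplicial set $S$, let $C(Y,S)$ be the simplicial set with $p$-simplices $C(Y,S_p)$. It is the directed union of the finite powers $S^{\mathcal P}$, where $\mathcal P$ runs through the clopen partitions of $Y$.

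**Lemma 3.4.** *Let $S$ be connected, and suppose that its reduced homology is a free abelian group $K$ concentrated in degree $d\geq1$. Then the reduced homology of $C(Y,S)$ is concentrated in the degrees $kd$ with $k\ge1$, and*
$$H_{kd}(C(Y,S))\cong T_k(K^{\otimes k}).$$
*Here $S_k$ acts on $K^{\otimes k}$ with the signs for elements of degree $d$. The isomorphism is natural in $S$ and with respect to homeomorphisms of $Y$.*

*Proof.* By the Künneth theorem, $H_*(S^{\mathcal P})=\bigotimes_{U\in\mathcal P}(\mathbb Z\oplus K)$. Its part of degree $kd$ is the group of $S_k$-equivariant functions $\operatorname{Conf}_k(Y)\to K^{\otimes k}$ which are constant on each box $U_1\times\dots\times U_k$ with distinct $U_i\in\mathcal P$, and vanish outside these boxes.

A refinement of $\mathcal P$ induces a product of diagonal maps $S\to S^r$. Such a diagonal sends $v\in K$ to $(v,\dots,v)\in K^r=H_d(S^r)$. So refinement induces the inclusion of the groups of functions just described. Their union is $(\mathcal C_k(Y)\otimes K^{\otimes k})^{S_k}$. ∎

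### 3.3. A coarse Kan–Thurston theorem

**Lemma 3.5.** *There is a torsion-free acyclic group $A$ with an $\infty$-acyclic action on a Cantor space.*

*Proof.* Let $p\colon F\to V$ be an epimorphism from a free group. Since $V$ is perfect, there is an endomorphism $\theta$ of $F$ with image in $[F,F]$ and $p\circ\theta=p$. Let $A_0$ be the direct limit of $F$ along $\theta$. It is torsion-free and maps onto $V$. It is acyclic, because $F$ is free and $\theta$ is zero on $H_1$. Take $A=\bigoplus_{\mathbb N}A_0$ and apply Proposition 3.3. ∎

**Theorem 3.6.** *Let $\pi\colon\mathbb F\to Q$ be an epimorphism from a free group. There are a torsion-free group $\Gamma$, an epimorphism $\varphi\colon\Gamma\to Q$ with acyclic kernel, and a bornologous map $\alpha\colon\Gamma\to\mathbb F$ with $\pi\circ\alpha=\varphi$.*

*Proof.* Take $A\curvearrowright Y$ from Lemma 3.5. Let $Q\times A$ act on $Y$ through $A$, and let $\rho\colon Q\times A\to Q$ be the projection. Set $\Gamma=\Gamma(\rho)$. Lemma 2.2 provides $\varphi$ and $\alpha$.

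The $Q$-coordinate of an element of $\Gamma$ is determined by its coordinate in $C(Y,\mathbb F)$. So $\Gamma$ embeds into $C(Y,\mathbb F)\rtimes A$, which is torsion-free.

The kernel of $\varphi$ is $C(Y,R)\rtimes A$, where $R=\ker\pi$ is free. The nerve of $C(Y,R)$ is $C(Y,S)$, where $S$ is the nerve of $R$. Lemma 3.4 with $d=1$ gives
$$H_k(C(Y,R),\mathbb Z)\cong T_k(H_1(R)^{\otimes k})\qquad(k\ge1),$$
with $A$ acting trivially on $H_1(R)$. By Lemma 3.2(i), $H_*(A,H_k(C(Y,R),\mathbb Z))=0$ for $k\geq1$. The Lyndon–Hochschild–Serre spectral sequence now shows that $\ker\varphi$ has the homology of $A$, which is acyclic. ∎

**Corollary 3.7.** *Let $Z$ be a countable connected CW complex. There is a torsion-free group $\Gamma$ with the following property. For every principal $T^r$-bundle $P\to Z$, there are a torsion-free group $\Gamma_P$, a bijective coarse equivalence $\Gamma\times\mathbb Z^r\to\Gamma_P$, and a map $B\Gamma_P\to P$ which is an isomorphism in integral homology.*

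*Proof.* Take $BQ\to Z$ from the Kan–Thurston theorem, and apply Theorem 3.6 to $Q$. The Euler class of $P$ defines a central extension $Q_P$ of $Q$ by $\mathbb Z^r$. Set $\Gamma_P=\Gamma\times_QQ_P$. Then $B\Gamma_P$ is the pullback of $P$ along the homology isomorphism $B\Gamma\to Z$. Comparing Serre spectral sequences shows that $B\Gamma_P\to P$ is a homology isomorphism.

Lift $\pi$ to a homomorphism $\tilde\pi\colon\mathbb F\to Q_P$. Then $s(\gamma)=(\gamma,\tilde\pi(\alpha(\gamma)))$ is a bornologous section of $\Gamma_P\to\Gamma$. So $(\gamma,z)\mapsto s(\gamma)z$ is a bornologous bijection.

Write $\bar x$ for the image in $\Gamma$ of $x\in\Gamma_P$. The inverse bijection is $x\mapsto(\bar x,z(x))$, where $z(x)=s(\bar x)^{-1}x$. By centrality,
$$z(gx)z(x)^{-1}=g\,s(\bar x)\,s(\bar g\bar x)^{-1}.$$
For fixed $g$ this takes finitely many values, so the inverse is bornologous too. ∎

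For example, the bundle $S^\infty\to\mathbb{CP}^\infty$ gives an acyclic group which is coarsely equivalent to a group with the cohomology ring of $\mathbb{CP}^\infty\times S^1$.

## 4. Applications to (co)homology II

In §3 the auxiliary group $A$ was hidden in the kernel. We now factor a homomorphism onto the very group which acts on $Y$. The resulting coefficient modules no longer carry the trivial action, so Lemma 3.2(i) does not apply directly.

### 4.1. Lifting homology classes

Let $G$ be a torsion-free group acting on a Cantor space $Y$. Let $E$ be a countable contractible simplicial set with a free $G$-action, so that $E/G=BG$. Fix $d\geq1$, let $S=E^{(d)}$ be the $d$-skeleton, and set
$$\Phi=C(Y,S),\qquad W_d=(E\times\Phi)/G.$$
Here $G$ acts on $\Phi$ through both $Y$ and $S$. We do not distinguish simplicial sets from their realizations.

**Theorem 4.1.** *Suppose that $G\curvearrowright Y$ is $2n$-acyclic. Let $h_*$ be an additive generalized homology theory with $h_q(\mathrm{pt})=0$ for $q<0$. Then the projection induces a surjection $h_i(W_d)\to h_i(BG)$ for every $i\le n$.*

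We begin with the algebraic step. Let $P_*$ be the normalized chain complex of $E$, and let $K=\ker(P_d\to P_{d-1})=H_d(S)$. For $k\ge1$ and an abelian group $B$ with trivial actions, set
$$N_k(B)=T_k\big((P_d^{\otimes k}/K^{\otimes k})\otimes B\big).$$

**Lemma 4.2.** *Under the hypothesis of Theorem 4.1, $H_p(G,N_k(B))=0$ whenever $p\ge1$ and $p+kd\le n$.*

*Proof.* Let $D$ be the complex $P_d\to\dots\to P_0\to\mathbb Z$, with $\mathbb Z$ in degree $-1$. As a complex of abelian groups, it is the sum of a contractible complex and $K$ in degree $d$. We therefore have a $\mathbb Z$-split exact sequence of $\mathbb Z[G\times S_k]$-modules
$$0\to P_d^{\otimes k}/K^{\otimes k}\to(D^{\otimes k})_{kd-1}\to\dots\to(D^{\otimes k})_{-k}\to0.\tag{2}$$
It stays exact when we tensor with $B$ and apply $T_k$.

Let $j>-k$. The standard basis of $(D^{\otimes k})_j$ is permuted up to sign by $G\times S_k$. Each basis element has at least one tensor factor which is a simplex of $E$, so $G$ acts freely on the basis. The stabilizer in $G\times S_k$ of a basis element up to sign thus meets $G$ trivially, and hence is finite. Since $G$ is torsion-free, this stabilizer lies in $S_k$.

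It follows that $(D^{\otimes k})_j\cong\mathbb ZG\otimes L_j$ for a $\mathbb ZS_k$-module $L_j$. Consequently
$$T_k((D^{\otimes k})_j\otimes B)\cong\mathbb ZG\otimes T_k(L_j\otimes B),$$
with the diagonal action. This module is induced from the trivial subgroup, so it has no $G$-homology in positive degrees.

There are $k(d+1)-1$ such terms in (2). For $p\geq1$, dimension shifting gives
$$H_p(G,N_k(B))\cong H_{p+k(d+1)-1}\big(G,T_k((D^{\otimes k})_{-k}\otimes B)\big).$$
The group $G$ acts trivially on $(D^{\otimes k})_{-k}\otimes B$. Moreover $p+k(d+1)-1\le p+2kd-1<2n$. So the right hand side vanishes by Lemma 3.2(i). ∎

*Proof of Theorem 4.1.* We compare $\Phi$ with a space that has a fixed point. Set
$$S'=S/E^{(d-1)},\qquad\Phi'=C(Y,S'),\qquad W'=(E\times\Phi')/G.$$
The base point of $S'$ gives a $G$-fixed point of $\Phi'$, and hence a section of $W'\to BG$. The quotient map $S\to S'$ induces maps $\Phi\to\Phi'$ and $W_d\to W'$. We treat these as inclusions by passing to mapping cylinders.

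Both $S$ and $S'$ are homotopy equivalent to wedges of $d$-spheres. On $H_d$, the quotient map is the $\mathbb Z$-split inclusion $K\to P_d$. Finite products of wedges of spheres become wedges of spheres after suspension. So their Atiyah–Hirzebruch spectral sequences degenerate, and by passing to direct limits the same holds for $\Phi$ and $\Phi'$.

By Lemma 3.4, $h_q(\Phi)\to h_q(\Phi')$ is therefore a map of finitely filtered $G$-modules which is the identity on $h_q(\mathrm{pt})$. On the other graded pieces it is given by the injections
$$T_k\big(K^{\otimes k}\otimes h_{q-kd}(\mathrm{pt})\big)\longrightarrow T_k\big(P_d^{\otimes k}\otimes h_{q-kd}(\mathrm{pt})\big),\qquad k\geq1,\ kd\le q.$$
Hence $h_q(\Phi)\to h_q(\Phi')$ is injective for every $q$. This has two consequences.

* The map $h_q(\Phi')\to h_q(\Phi',\Phi)$ is onto.
* The $G$-module $h_q(\Phi',\Phi)$ has a finite filtration with quotients $N_k(h_{q-kd}(\mathrm{pt}))$, where $k\geq1$ and $kd\le q$.

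Consider the first quadrant spectral sequence
$$E^2_{p,q}=H_p(G,h_q(\Phi',\Phi))\ \Longrightarrow\ h_{p+q}(W',W_d).$$
By Lemma 4.2, $E^2_{p,q}=0$ if $p\ge1$ and $p+q\le n$. So for $i\le n$, the composite
$$h_i(\Phi')\to h_i(\Phi',\Phi)\to h_i(W',W_d)$$
is onto. Equivalently, $h_i(W')$ is the sum of the images of $h_i(W_d)$ and $h_i(\Phi')$.

The map $h_i(W')\to h_i(BG)$ is onto because of the section. The fibre $\Phi'$ projects to a point, and classes of $h_i(BG)$ which come from a point also come from $W_d$. Thus $h_i(W_d)\to h_i(BG)$ is onto. ∎

### 4.2. Groups of type $F$

From now on, let $Q$ be of type $F$, and let $G=Q\times F^{2n}$ act on $Y=X^{2n}$ through $V^{2n}$. The group $G$ is of type $F$, hence torsion-free. The action is $2n$-acyclic by Proposition 3.3 and Lemma 3.2(ii).

**Theorem 4.3.** *There are a group $\Gamma$ of type $F$ and an epimorphism $\varphi\colon\Gamma\to G$ with the following properties.*

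1. *The map $H_i(\Gamma,\mathbb Z)\to H_i(G,\mathbb Z)$ is onto for $i\le n$.*
2. *The homomorphism $\varphi$ factors coarsely through a finitely generated free group, with $\alpha(\gamma x)\alpha(x)^{-1}$ depending only on $\gamma$ and $\varphi(x)$.*

*Proof.* Choose $E$ so that $E/G$ is finite and has one vertex, and take $d=1$. Then $S/G$ is a finite rose. Let $\mathbb F$ be its fundamental group, $\pi\colon\mathbb F\to G$ the natural epimorphism, and $\mathcal T$ the universal covering tree. Thus $S=\mathcal T/R$ with $R=\ker\pi$.

The group $\Gamma(\mathrm{id}_G)$ of §2.2 acts freely on the contractible space $E\times C(Y,\mathcal T)$ by
$$(f,g).(\sigma,t)=\big(g.\sigma,\ y\mapsto f(y).t(g^{-1}.y)\big).$$
The quotient by $C(Y,R)$ is the $G$-space $E\times\Phi$. So $W_1$ is a classifying space for $\Gamma(\mathrm{id}_G)$.

The group $G$ and its homology groups are finitely generated. By Theorem 4.1, there is a finite connected subcomplex $Z\subseteq W_1$ such that $Z\to BG$ is onto on $\pi_1$ and on $H_i$ for $i\le n$. Take $B\Gamma\to Z$ from the Kan–Thurston theorem, with $\Gamma$ of type $F$. The composite
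$$\varphi\colon\Gamma\to\pi_1(Z)\to\Gamma(\mathrm{id}_G)\to G$$
is onto and satisfies 1. It satisfies 2 by Lemma 2.2. ∎

*Remark.* If $Q=\mathbb Z^n$ and $F^{2n}$ is replaced by $F^m$, Proposition 2.3(iii) shows that a construction of this kind requires $n<2(m+1)$. So the number of free factors must grow linearly with $n$.

### 4.3. Consequences

**Theorem 4.4.** *Let $Z$ be a finite connected CW complex and let $n\geq4$. Every class in $\Omega_n^{SO}(Z)$ or $\Omega_n^{Spin}(Z)$ is represented by a map from a closed connected manifold $M$ such that $\pi_1(M)$ is of type $F$ and $\tilde M$ has macroscopic dimension at most $2$.*

*Proof.* Choose a homology isomorphism $BQ\to Z$ with $Q$ of type $F$. It induces isomorphisms on both bordism theories. Since $Q$ is a retract of $G=Q\times F^{2n}$, the given class lifts to $BG$. By Theorem 4.1 with $d=2$, it is then represented by a map $M\to W_2$.

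The complex $S=E^{(2)}$ is simply connected. Hence so is $\Phi$, and $\pi_1(W_2)=G$. By $0$-surgeries over $W_2$ we can make $M$ connected and $\pi_1(M)\to G$ onto. As $G$ is finitely presented, the kernel is normally generated by finitely many elements. Since $n\ge4$, we can kill it by $1$-surgeries over $W_2$, choosing the framings compatibly with the spin structure in the spin case. These surgeries preserve the bordism class. So we may assume that $\pi_1(M)=G$.

The map $M\to W_2$ now gives a continuous $G$-equivariant map $v\colon\tilde M\to\Phi$. For $y\in Y$, let $v_y\colon\tilde M\to S$ be its composite with evaluation at $y$. Then
$$v_y(g.x)=g.v_{g^{-1}.y}(x).\tag{3}$$

Choose a compact set $\Omega\subseteq\tilde M$ with $G.\Omega=\tilde M$. Its image under $v$ lies in a finite subcomplex of $\Phi$. Each simplex of $\Phi$ is a function on $Y$ with finitely many values. Hence there is a finite subcomplex $L\subseteq S$ with $v_y(\Omega)\subseteq L$ for all $y\in Y$.

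Fix $y$. By (3), $v_y(g.\Omega)\subseteq g.L$ for every $g\in G$. If points of $g.\Omega$ and $g'.\Omega$ have the same image under $v_y$, then $g^{-1}g'$ belongs to the finite set $\{h\in G:h.L\cap L\neq\emptyset\}$. So the fibres of $v_y$ have uniformly bounded diameter for any Riemannian metric lifted from $M$. Its target $S$ is a polyhedron of dimension at most $2$. ∎

**Corollary 4.5.** *Let $N$ be a closed connected oriented smooth manifold of dimension at least $4$. There is a map $M\to N$ of degree one from a closed connected oriented manifold such that $\pi_1(M)$ is of type $F$ and $\tilde M$ has macroscopic dimension at most $2$. The map can be chosen bordant over $N$ to the identity, and spin bordant if $N$ is spin.*

*Proof.* Apply Theorem 4.4 to the class of $\mathrm{id}_N$. ∎

Taking $N$ hyperbolic gives such manifolds with positive simplicial volume. Taking $N=T^n$ gives rationally essential spin manifolds, which by [GL] carry no metric of positive scalar curvature. In every dimension $n\geq4$, their universal covers are nevertheless macroscopically at most two-dimensional.
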